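\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}

\title{On the longest common pattern of random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_{n,m}$ be the length of the longest pattern contained in each of $m$ independent uniform permutations of length $n$. Earnest, Godbole and Rudoy showed that $\EE L_{n,m}$ has order $n^{m/(2m-1)}$. They asked whether the normalized expectation has a limit, and conjectured that this limit tends to $2$ as $m\to\infty$.

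We prove that $L_{n,m}/n^{m/(2m-1)}$ converges to a constant $c_m$ for every $m\ge2$. In place of subadditivity, the proof uses entropy to transfer near-optimal solutions from one size to all others. We also prove that $c_m\to e$, so the conjecture is false.

\medskip
\noindent\textbf{Keywords}: permutation patterns, random permutations, Shannon entropy, sparse random graphs, spread measures
\end{abstract}

\section{Introduction}

A permutation contains a pattern if one of its subsequences is order isomorphic to it. The longest common pattern of several permutations is the natural analogue of the longest common subsequence of words. For random words, and for the longest increasing subsequence of a random permutation \cite{Ham}, subadditivity shows that the normalized optimum converges. We study the same question for common patterns.

Let $L_{n,m}$ be the length of the longest common pattern of $m$ independent uniform permutations of length $n$. Earnest, Godbole and Rudoy \cite{EGR} proved that
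$$\frac{2m-2}{2m-1}\,(2m-2)^{-1/(2m-1)}-o(1)\le \frac{\EE L_{n,m}}{n^{m/(2m-1)}}\le e+o(1).$$
The lower constant is about $0.529$ for $m=2$, and tends to $1$ as $m\to\infty$. The first open problem in their paper is whether the ratio converges. The last is the conjecture that its limit tends to $2$ as $m\to\infty$. Later work on the related problem of twins in a random permutation \cite{DGR,BR} also determines the optimum only up to a constant factor.

\subsection{The main results}

We settle both problems.

\begin{theorem}\label{thm:limit}
For every $m\ge2$ there is a constant $c_m\in(0,e]$ such that
$$\frac{L_{n,m}}{n^{m/(2m-1)}}\to c_m$$
in probability and in $L^1$.
\end{theorem}

In particular, two random permutations have a longest common pattern of length $(c_2+o(1))n^{2/3}$. For many permutations, the first moment bound turns out to be asymptotically exact.

\begin{theorem}\label{thm:e}
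We have $c_m=e-O(m^{-1/2})$. In particular, $\lim_{m\to\infty}c_m=e$.
\end{theorem}

\subsection{Insights and further questions}

The usual subadditive argument fails here. For $m=2$, keeping only the $a$ diagonal squares of an $a\times a$ grid loses a factor $a^{1/3}$. So a good solution must use the whole square, and every vertical strip interacts with every horizontal strip. Coarse-graining turns this interaction into an optimization problem on a sparse random bipartite graph.

The standard way to obtain limits for such problems is interpolation \cite{BGT}, which needs a convexity condition that we do not have. Limits without convexity were recently found for Gaussian spin glasses \cite{CIM,BM,CHI}. We know of no published result covering our sparse model, so we prove the auxiliary statement we need, Proposition \ref{prop:net}, in full.

Its proof compares two entropies of the local limit of an optimal solution. The first, $F$, is the exponent of the expected number of solutions. The second, $h$, is the entropy of one label given the labels below it in a random order. If the solution occurs in typical graphs of some sizes, then $h$ is at most $F$, up to the entropy of the marks. This inequality in turn makes it cheap to plant the solution in a graph of any size.

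Several ingredients are borrowed. The functional $F$ and its counting interpretation are due to Bowen \cite{Bow}. Entropy inequalities for labellings of random regular graphs were developed by Backhausz and Szegedy \cite{BS}. Conditioning on a random past goes back to Kieffer \cite{Kie}, and sweeping along a height coordinate is the mechanism of spatial coupling \cite{KRU}. We also use the Bethe functional \cite{YFW}, planting \cite{AC}, and a cavity computation in the manner of \cite{ASS}.

Theorem \ref{thm:e} parallels the theorem of Bollob\'as and Winkler \cite{BW} that the constant for the longest chain among random points of $[0,1]^m$ tends to $e$. As in their proof, we use steps lying in a simplex. We combine these with the spread method \cite{ALWZ,FKNP}.

Our arguments do not evaluate any individual $c_m$.

\begin{quest}
What is $c_2$? Is $c_m$ increasing in $m$?
\end{quest}

\subsection{The organization of the paper}

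Section \ref{sec:prelim} sets up the models and proves two general entropy estimates. Sections \ref{sec:ineq} and \ref{sec:plant} prove Proposition \ref{prop:net}. In Section \ref{sec:limit} we prove Theorem \ref{thm:limit}, and in Section \ref{sec:many} we prove Theorem \ref{thm:e}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, $H$ is Shannon entropy, and $I$ is mutual information.

\subsection{Common patterns of Poisson processes}

Let $P_1,\dots,P_m$ be independent Poisson processes of intensity $K^{-1/m}$ on $[0,K)^2$. Each has $n=K^{2-1/m}$ points on average, so $K=n^{m/(2m-1)}$. A \emph{match} is a choice of one point from each process. It has a vector $a\in[0,K)^m$ of horizontal coordinates and a vector $b\in[0,K)^m$ of vertical coordinates.

A family of vectors is a \emph{chain} if it is totally ordered by strict inequality in all coordinates. A common pattern is then a family of matches whose vectors $a$ form a chain and whose vectors $b$ form a chain. Let $L_K$ be the largest size of such a family.

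Adding points never shortens the longest common pattern. Hence a bound on $L_K/K$ that holds with high probability along the multiples of a fixed integer transfers, with an arbitrarily small error, to all $K$ and to $L_{n,m}/n^{m/(2m-1)}$.

We need the first moment bound of \cite{EGR} in the following form.

\begin{lemma}\label{lem:first}
Suppose that one of the processes is restricted to a fixed union of vertical strips, or of horizontal strips, of total width at most $\rho K$. Then a common pattern of length $k$ exists with probability at most $\big(\rho(eK/k)^{2m-1}\big)^k$.
\end{lemma}

\begin{proof}
The expected number of choices of $k$ points from each process is at most $\rho^k(n^k/k!)^m$. The $m$ chosen patterns are independent and uniform, so they agree with probability $(k!)^{1-m}$. Now use $n^m=K^{2m-1}$ and $k!\ge(k/e)^k$.
\end{proof}

The same bound with $\rho=1$ holds for $L_{n,m}$. It shows that $L_{n,m}/n^{m/(2m-1)}$ is uniformly integrable, so it is enough to prove convergence in probability.

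We will also use Talagrand's inequality \cite[Theorem~7.7.1]{AS}. Let $f$ be a function of independent coordinates which changes by at most $1$ when one coordinate is changed. Suppose that $f\ge b$ can always be certified by $b$ coordinates. Then
\begin{equation}\label{eq:tal}
\PP(f\le b-t\sqrt b)\,\PP(f\ge b)\le e^{-t^2/4}.
\end{equation}

\subsection{Random networks and their labellings}

Fix $d\ge1$ and a fully supported distribution $p$ on a finite set $\mathcal U$. A \emph{network} on $[N]$ consists of permutations $s_1,\dots,s_d$ of $[N]$, written on the right, and marks $U_v\in\mathcal U$. In the random network $\mathbf G_N$ the permutations are uniform, the marks have law $p$, and all of these are independent. Given a finite set $\mathcal A$ and real functions $\phi_i$ on $\mathcal U\times\mathcal A^2$, put
$$W(G)=\max_{\sigma:[N]\to\mathcal A}\ \sum_{v=1}^N\sum_{i=1}^d\phi_i(U_v,\sigma_v,\sigma_{vs_i}).$$

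\begin{prop}\label{prop:net}
The sequence $\EE W(\mathbf G_N)/N$ converges.
\end{prop}

Changing one mark, or composing one permutation with a transposition, changes $W$ by a bounded amount. By Azuma's inequality there is $c>0$, depending only on $d$ and the $\phi_i$, such that
\begin{equation}\label{eq:azuma}
\PP\big(|W(\mathbf G_N)-\EE W(\mathbf G_N)|\ge tN\big)\le2e^{-ct^2N}.
\end{equation}

Let $\Gamma$ be the free group on $s_1,\dots,s_d$. We identify it with its $2d$-regular Cayley tree, with root $o$ and edges $\{g,gs_i\}$. Let $B_r(v)$ be the ball of radius $r$ around $v$, and let $B_r=B_r(o)$. A \emph{process} is a family of random variables indexed by $\Gamma$ whose law is invariant under left translations. Processes considered together are jointly invariant. We write $X_A=(X_v)_{v\in A}$, and $X^r$ for the process $X^r_v=(X_{vg})_{g\in B_r}$.

Let $X$ be a finite-valued process and let $\cW=(\cW_v)$ be the family of translates of a $\sigma$-field $\cW_o$. Define
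$$F(X\mid\cW)=\sum_{i=1}^dH(X_o,X_{s_i}\mid\cW_o\vee\cW_{s_i})-(2d-1)H(X_o\mid\cW_o).$$
Conditioning on a process $Z$ means $\cW_v=\sigma(Z_v)$. Without conditioning, $F(X)=H(X_o)-\sum_iI(X_o;X_{s_i})$. The chain rule gives
\begin{equation}\label{eq:chain}
F(X,Z\mid\cW)=F(X\mid\cW)+F(Z\mid X,\cW).
\end{equation}

A labelling $X$ of a network yields the process $(U_{vg},X_{vg})_{g\in\Gamma}$, where $v$ is a uniform vertex. We say that labellings \emph{converge} if these processes converge weakly. With labels in a compact set, some subsequence always converges. The \emph{edge statistic} $\nu$ of a labelling is the list of the $d$ joint laws of $(U,X)$ at $v$ and $vs_i$. It determines $F(U,X)$, which we also denote by $F(\nu)$.

\begin{defi}
A sequence of deterministic networks $G_k$ on $N_k\to\infty$ vertices is \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] Every nontrivial element of $\Gamma$ fixes $o(N_k)$ vertices, and the empirical law of the marks tends to $p$.
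\item[(G2)] For every finite alphabet, the number of labellings with edge statistic $\nu$ is at most $\exp\big(N_k(F(\nu)-H(p))+o(N_k)\big)$, uniformly in $\nu$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{lem:good}
There is a good sequence with $W(G_k)/N_k\to\limsup_N\EE W(\mathbf G_N)/N$.
\end{lemma}

\begin{proof}
Each condition in (G1) holds for $\mathbf G_N$ with high probability. By Stirling's formula, the number of labelled networks with edge statistic $\nu$ is at most $(N!)^d\exp(NF(\nu)+O(\log N))$. A network with mark frequencies $p+o(1)$ has probability $(N!)^{-d}\exp(-NH(p)+o(N))$. There are only polynomially many statistics, so Markov's inequality gives (G2) with high probability for each fixed alphabet. Conclude by \eqref{eq:azuma} and a diagonal choice.
\end{proof}

\subsection{Entropy along a random height function}

Give the edges $(g,gs_i)$ of the tree independent standard Gaussian \emph{increments}, independent of the marks and labels. The height $\theta_v$ is the signed sum of the increments on the path from $o$ to $v$. Heights are almost surely distinct. All entropies of processes are from now on conditional on the increments. This has no effect on variables independent of them.

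Let $Z$ be a finite-valued process. Let $\cP_t$ be generated by all marks, all increments, and the labels $Z_v$ with $\theta_v<t$. Put
$$\Pi(Z)=\bigcap_{t\in\mathbb R}\cP_t,\qquad h(Z)=H(Z_o\mid\cP_0).$$
Moving the root shifts all heights by the same amount, so $\Pi(Z)$ is translation invariant. We also define
$$h_r(Z\mid\cW)=H\big(Z_o\mid\cW_o,\ Z_{\{v\in B_r:\,\theta_v<0\}}\big),\qquad h_r(Z)=h_r(Z\mid U^r).$$
By martingale convergence, $h_r(Z)$ decreases to $h(Z)$.

\begin{lemma}\label{lem:upper}
For all $r$ and $\cW$, we have $F(Z^r\mid\cW)\le h_r(Z\mid\cW)$.
\end{lemma}

\begin{proof}
For a vertex $u$ and $v\in B_r(u)$, let $a(v,u)$ be the entropy of $Z_v$ given $\cW_u$ and the labels in $B_r(u)$ that are lower than $v$. For an edge $e=uu'$, define $a(v,e)$ in the same way, using $B_r(u)\cup B_r(u')$ and $\cW_u\vee\cW_{u'}$. Expand every term of $F$ by the chain rule in order of height, and translate $v$ to $o$. This gives
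\begin{equation}\label{eq:transport}
F(Z^r\mid\cW)=\sum_{e\text{ meeting }B_r}a(o,e)-(2d-1)\sum_{u\in B_r}a(o,u).
\end{equation}
Assign each edge to its endpoint $u$ nearer to $o$. Then $a(o,e)\le a(o,u)$. The root receives $2d$ edges and every other vertex of $B_r$ receives $2d-1$. So the right side is at most $a(o,o)=h_r(Z\mid\cW)$.
\end{proof}

Conditioning on the remote past reverses the inequality.

\begin{lemma}\label{lem:lower}
For all $r$, we have $F(Z^r\mid\Pi(Z))\ge h(Z)$.
\end{lemma}

\begin{proof}
Let $A$ be a finite subtree and $\partial A$ the set of edges leaving it. For $b\in\partial A$, let $T_b$ be the branch beyond $b$. We first show that
\begin{equation}\label{eq:flow}
H(Z_A\mid\Pi(Z))=|A|\,h(Z)+\sum_{b\in\partial A}\iota(A,b),
\end{equation}
where $\iota$ is translation invariant and, for a fixed outgoing edge $b$, nondecreasing in $A$.

Let $y\in\mathbb R^{A\cup\partial A}$ prescribe the heights of the vertices of $A$ and of the outer endpoints of the edges in $\partial A$. Extend the heights into the branches by random increments. Let $f(y)$ be the entropy of $Z_A$ given the marks and the labels of negative height, averaged over these increments. The function $f$ is bounded and nondecreasing in each coordinate. Therefore
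$$\bar f(y)=\int_{\mathbb R}\big(f(-t\mathbf 1)-f(y-t\mathbf 1)\big)\,dt$$
is finite, with $|\bar f(y)|\le\|y\|_\infty\sup f$.

Let $\Theta$ be the vector of the true heights, all shifted by one independent Gaussian variable. It is a nondegenerate Gaussian vector, so the function
$$Q(x)=\EE\bar f(\Theta-x)-\EE\bar f(\Theta)=\int_{\mathbb R}\EE\big[f(\Theta-t\mathbf 1)-f(\Theta-t\mathbf 1-x)\big]\,dt$$
is smooth. The common shift disappears when we integrate over $t$. For $\delta>0$ we evaluate $Q$ in three directions.
\begin{itemize}
\item By martingale convergence, $H(Z_A\mid\cP_t)$ tends to $H(Z_A\mid\Pi(Z))$ as $t\to-\infty$ and to $0$ as $t\to\infty$. Hence $Q(\delta\mathbf 1)=\delta H(Z_A\mid\Pi(Z))$.
\item For $v\in A$, invariance gives $Q(\delta e_v)=\int_0^\delta H(Z_o\mid\cP_{-s})\,ds=\delta h(Z)+o(\delta)$.
\item For $b\in\partial A$,
$$Q(\delta e_b)=\int_{\mathbb R}I\big(Z_A;\,Z_{\{v\in T_b:\,t\le\theta_v<t+\delta\}}\mid\cP_t\big)\,dt.$$
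This does not depend on the choice of root, and it is nondecreasing in $A$.
\end{itemize}
The derivative of $Q$ at $0$ in the direction $\mathbf 1$ is the sum of its partial derivatives. This proves \eqref{eq:flow}, with $\iota(A,b)=\partial_bQ(0)$.

Now insert \eqref{eq:flow} into the definition of $F(Z^r\mid\Pi(Z))$. The coefficient of $h(Z)$ is
$$\sum_i|B_r\cup B_r(s_i)|-(2d-1)|B_r|=1,$$
by the count in \eqref{eq:transport}. Each $b\in\partial B_r$ belongs to $\partial(B_r\cup B_r(s))$ for exactly $2d-1$ of the $2d$ neighbours $s$ of $o$. By invariance, the boundary terms add up to
$$\sum_{b\in\partial B_r}\ \sum_{s:\ b\in\partial(B_r\cup B_r(s))}\big(\iota(B_r\cup B_r(s),b)-\iota(B_r,b)\big)\ge0.\qedhere$$
\end{proof}

\section{An entropy inequality for labellings of random networks}\label{sec:ineq}

\begin{prop}\label{prop:ineq}
Let $\mathcal A$-valued labellings of a good sequence converge to the process $(U,\sigma)$. Then for every $R\ge1$,
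$$h(\sigma)\le F\big((U,\sigma)^R\big)-H(p).$$
\end{prop}

We will maximize a Bethe functional on $G_k$. Lemma \ref{lem:lower} bounds the maximum from below. To bound it from above, we show that the maximizer can be predicted from its own past, and then apply (G2) to a noisy copy of it.

\begin{proof}
Write $Y=(U,\sigma)^R$. Let $\pi$ be the law of $Y_o$, let $\cY$ be its support, and let $\mu_i$ be the law of $(Y_o,Y_{s_i})$. Fix $\eps\in(0,1)$ and $\beta>0$, and put
$$w_i(y,y')=(1-\eps)\frac{\mu_i(y,y')}{\pi(y)\pi(y')}+\eps.$$
For distributions $a,b$ on $\cY$, let
$$\psi_i(a,b)=\max_\kappa\Big(\sum_{y,y'}\kappa(y,y')\log w_i(y,y')-I(\kappa)\Big).$$
Here $\kappa$ runs over the couplings of $a$ and $b$, and $I(\kappa)$ is the mutual information of the coupling.

Let $\Delta_u$ be the simplex of distributions on those $y\in\cY$ whose central mark is $u$. A \emph{field} assigns to each vertex $v$ a vector $\tau_v\in\Delta_{U_v}$. For a field on $G_k$ with average $\bar\tau$, define
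$$\Phi_k(\tau)=\frac1{N_k}\sum_v\Big(H(\tau_v)-\eps|\tau_v|^2+\sum_i\psi_i(\tau_v,\tau_{vs_i})\Big)-\beta|\bar\tau-\pi|^2.$$
For an invariant random field on $\Gamma$, define $J(\tau)$ by the same formula, with expectations at $o$ in place of averages. Let $\tau^*$ maximize $\Phi_k$. We pass to subsequences freely. In particular, we assume that $(U,\tau^*)$ converges, and we put $J^*=\lim\Phi_k(\tau^*)$.

We make two observations. First, suppose that finite-valued labellings of $G_k$ converge to $Z$, and that the field $\tau$ is an equivariant measurable function of $U$, $Z$ and the increments. Then
\begin{equation}\label{eq:max}
J(\tau)\le J^*.
\end{equation}
Indeed, $\tau_o$ can be approximated in $L^1$ by continuous functions of finitely many coordinates. Evaluate such a function on $G_k$, using independent Gaussian increments on its edges. By (G1), the value of $\Phi_k$ converges in probability to the corresponding value of $J$. Since $J$ is continuous in $L^1$, \eqref{eq:max} follows.

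Second, let $X$ be a $\cY$-valued process whose central marks are $U$. Let $\cW$ be an invariant $\sigma$-field containing the marks, and let $\tau_v$ be the conditional law of $X_v$ given $\cW$. The conditional law of $(X_o,X_{s_i})$ couples $\tau_o$ and $\tau_{s_i}$. Hence
\begin{equation}\label{eq:J}
J(\tau)\ge F(X\mid\cW)+\sum_i\EE\log w_i(X_o,X_{s_i})-\eps\EE|\tau_o|^2-\beta|\EE\tau_o-\pi|^2,
\end{equation}
with equality if these couplings are optimal.

Apply both observations with $X=Y$ and $\cW=\Pi(\sigma)$. By Lemma \ref{lem:lower},
\begin{equation}\label{eq:Jlow}
J^*\ge h(\sigma)+\sum_iI(Y_o;Y_{s_i})+d\log(1-\eps)-\eps.
\end{equation}
The rest of the proof establishes that
\begin{equation}\label{eq:Jup}
J^*\le\max_{\pi'}\Big(H(\pi')+\sum_i\log\langle\pi',w_i\pi'\rangle-\beta|\pi'-\pi|^2\Big)-H(p),
\end{equation}
where $\pi'$ runs over the distributions on $\cY$. Since $\langle\pi,w_i\pi\rangle=1$, the right side tends to $H(\pi)-H(p)$ as $\beta\to\infty$. Together with \eqref{eq:Jlow} and $\eps\to0$, this gives the proposition.

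\medskip\noindent\emph{Regularity.} In the relative interior of $\Delta_u\times\Delta_{u'}$, the optimal coupling is unique and has the form
$$\kappa(y,y')=a(y)b(y')w_i(y,y')\alpha(y)\alpha'(y').$$
It depends smoothly on $(a,b)$, by the implicit function theorem. The gradient of $\psi_i$ in $a$ is $-\log\alpha$ up to an additive constant. Since $1/\alpha(y)=\sum_{y'}b(y')w_i(y,y')\alpha'(y')$, the oscillation of $\log\alpha$ is at most $\log(\max w_i/\min w_i)$. The same holds in $b$, so $\psi_i$ is Lipschitz.

Entropy has infinite inward slope at the boundary of a simplex. So $\tau^*$ is interior, and stationarity bounds the ratios of the entries of each $\tau^*_v$. Thus the $\tau_v^*$ stay in a compact subset of the interiors, uniformly in $v$ and $k$. Near this set all local terms have bounded derivatives of order up to three. Below, constants may depend on $\pi,\mu_i,\eps,\beta$ and $d$. Dependence on the integer $j$ is shown by a subscript.

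\medskip\noindent\emph{A noisy copy of the maximizer.} Choose orthonormal coordinates on each simplex. Fix an integer $j\ge1$, and then a sufficiently small $\eta>0$ with $1/\eta$ an integer. Let
$$Z_v=[\tau^*_v]+\xi_v,$$
where $[\,\cdot\,]$ rounds each coordinate to $\eta^2\mathbb Z$, and all coordinates of all $\xi_v$ are independent and uniform on $\eta^2\mathbb Z\cap[-\eta,\eta]$. The labels $Z_v$ lie in a finite set.

Along a subsequence, $(U,\tau^*,[\tau^*],\xi)$ converges in probability to a process in which the noise is still independent. Put $s=H(\xi_o\mid U_o)$. Typical values of the noise give $\exp(N_ks-o(N_k))$ different labellings $Z$ with this limit. Applying (G2) to the labellings $(U,Z)^r$, we find
\begin{equation}\label{eq:count}
F\big((U,Z)^r\big)\ge H(p)+s\qquad\text{for every }r.
\end{equation}

\begin{claim}\label{cl:ascent}
In the limit process there is a field $\tau'$ such that $\tau'_o$ is a function of $(U,Z)$ on $B_j$, and
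\begin{align}
J^*-J(\tau')&\le C\eta^2/j+O_j(\eta^3),\label{eq:loss}\\
\tau'_o&=\tau^*_o+\sum_{v\in B_j}M_v\xi_v+O_j(\eta^2).\label{eq:lin}
\end{align}
Here the matrices $M_v$ depend only on $(U,\tau^*)$, and the error in \eqref{eq:lin} is uniform.
\end{claim}

\begin{proof}
On $G_k$, expand the last term of $\Phi_k$ around $\bar\tau^*$ to write
$$N_k\Phi_k(\tau)=\Psi(\tau)-\beta N_k|\bar\tau-\bar\tau^*|^2.$$
The function $\Psi$ is a sum of vertex and edge terms, and $\tau^*$ is a critical point of it. Let $A$ be minus its Hessian at $\tau^*$. Choose $\lambda>0$, independent of $k$, with $\|\lambda A\|\le1$.

Obtain $\tau'$ by applying the map $\tau\mapsto\tau+\lambda\nabla\Psi(\tau)$ to $Z$ a total of $j$ times. Each step looks only at neighbours. Taylor's formula gives, in the supremum norm,
$$\tau'-\tau^*=(\mathrm{Id}-\lambda A)^j\xi+O_j(\eta^2).$$
This yields \eqref{eq:lin} in the limit. The coordinates of $\xi$ are independent and centred, with a common variance $\omega\le\eta^2$. Therefore
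$$\EE\big[\Psi(\tau^*)-\Psi(\tau')\big]=\tfrac\omega2\operatorname{tr}\big(A(\mathrm{Id}-\lambda A)^{2j}\big)+O_j(N_k\eta^3).$$
For $|\lambda x|\le1$ we have $x(1-\lambda x)^{2j}\le1/(\lambda j)$, so the trace is at most $CN_k/j$. Finally, $\EE|\bar\tau'-\bar\tau^*|^2=O_j(1/N_k+\eta^4)$. Dividing by $N_k$ and letting $k\to\infty$ proves \eqref{eq:loss}.
\end{proof}

Given $(U,Z)$, let $X$ be the tree-indexed Markov chain with vertex marginals $\tau'_v$ and with the optimal couplings on the edges. We take it independent of the increments. For $r\ge j$, the quantity $F^*=F(X\mid(U,Z)^r)$ does not depend on $r$. Equality holds in \eqref{eq:J} for $\tau'$, with $F^*$ as the first term.

\begin{claim}\label{cl:predict}
We have $h(Z)\le s+C\big(1/j+O_j(\eta)\big)^{1/4}$.
\end{claim}

\begin{proof}
Write $\Pi=\Pi(Z)$. Expanding $F(X,Z^r\mid\Pi)$ in two ways by \eqref{eq:chain} gives, for $r\ge j$,
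$$F(X\mid\Pi)+F(Z^r\mid X,\Pi)=F(Z^r\mid\Pi)+F^*.$$
The second term on the left is at most $h_r(Z)$ by Lemma \ref{lem:upper}. The first term on the right is at least $h(Z)$ by Lemma \ref{lem:lower}. Letting $r\to\infty$, we obtain $F(X\mid\Pi)\ge F^*$.

Let $\tau''_v=\EE[\tau'_v\mid\Pi]$, which is the conditional law of $X_v$ given $\Pi$. By \eqref{eq:max} and \eqref{eq:J},
$$J^*\ge J(\tau'')\ge J(\tau')+\eps\big(\EE|\tau'_o|^2-\EE|\tau''_o|^2\big)=J(\tau')+\eps\,\EE|\tau'_o-\tau''_o|^2.$$
Thus \eqref{eq:loss} bounds $\EE|\tau'_o-\tau''_o|^2$.

Let $\mathcal G$ be generated by $U$, $\tau^*$, $[\tau^*]$, the increments, and the noise outside $B_j$. The heights in $B_j$ are bounded below, so $\Pi\subseteq\mathcal G$ up to null sets. Also $\EE[\tau'_o\mid\mathcal G]=\tau^*_o+O_j(\eta^2)$ by \eqref{eq:lin}. Jensen's inequality now gives
$$\EE|\tau^*_o-\tau''_o|^2\le\eta^2\big(C/j+O_j(\eta)\big).$$

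Put $q=1/\eta$, and let $V$ be a coordinate of $(Z_o-[\tau''_o])/\eta^2$. It is an integer, and $\EE(|V|-q)_+\le\delta q$ with $\delta=C(1/j+O_j(\eta))^{1/2}$. Compare its law with the distribution proportional to $\exp(-(|x|-q)_+/(q\sqrt\delta))$ on the integers. This gives
$$H(V)\le\log(2q+1+2q\sqrt\delta)+\sqrt\delta\le\log(2q+1)+2\sqrt\delta.$$
The same bound holds conditionally on $U_o$, after changing $C$. Each coordinate of $\xi_o$ has entropy $\log(2q+1)$. Since $h(Z)\le H(Z_o\mid U_o,\tau''_o)$, summing over the coordinates proves the claim.
\end{proof}

By \eqref{eq:chain}, for $r\ge j$,
$$F^*+F\big((U,Z)^r\big)=F(X)+F(U^r\mid X)+F(Z^r\mid U^r,X).$$
Since $X_o$ determines $U_o$, Lemma \ref{lem:upper} bounds the last two terms by $0$ and $h_r(Z)$. Use \eqref{eq:count}, let $r\to\infty$, and apply Claim \ref{cl:predict}. We get
$$F^*\le F(X)-H(p)+C\big(1/j+O_j(\eta)\big)^{1/4}.$$
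Let $\pi'$ be the law of $X_o$. The Gibbs variational inequality gives
$$F(X)+\sum_i\EE\log w_i(X_o,X_{s_i})\le H(\pi')+\sum_i\log\langle\pi',w_i\pi'\rangle.$$
Insert these two bounds into the equality case of \eqref{eq:J}, and use \eqref{eq:loss}. Letting $\eta\to0$ and then $j\to\infty$ proves \eqref{eq:Jup}.
\end{proof}

\section{Planting a labelling at every size}\label{sec:plant}

\begin{proof}[Proof of Proposition \ref{prop:net}]
Let $w^*=\limsup\EE W(\mathbf G_N)/N$. Take the good sequence of Lemma \ref{lem:good}, and a subsequential limit $(U,\sigma)$ of its optimal labellings. Fix $R\ge1$, and let $\pi$ be the law of $(U,\sigma)^R_o$. We call the elements of its support $\cY$ \emph{types}. The contribution of a vertex to the objective is a function of its type, and has mean $w^*$ under $\pi$.

The \emph{colour} of the edge $(o,s_i)$ consists of $i$ and the restriction of $(U,\sigma)$ to $B_R\cap B_R(s_i)$. Either endpoint's type determines it. Let $\mu(c)$ be the probability of the colour $c$; we keep only colours of positive probability. A vertex of a given type has one out-stub and one in-stub for each $i$, and the type prescribes their colours. By invariance, a vertex with type drawn from $\pi$ has on average $\mu(c)$ out-stubs and $\mu(c)$ in-stubs of colour $c$.

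Let $z=((n_y),(m_c))$ be a vector of nonnegative integers. A \emph{configuration} with parameter $z$ is built as follows.
\begin{itemize}
\item Assign types $Y_v$ to $\sum_y n_y$ numbered vertices, using type $y$ exactly $n_y$ times.
\item Add named stubs belonging to no vertex, called \emph{terminals}, until there are $m_c$ out-stubs and $m_c$ in-stubs of each colour $c$. We consider only $z$ for which this is possible.
\item For each colour, choose a bijection between its out-stubs and its in-stubs.
\end{itemize}
Choose a configuration uniformly. Let $G$ record the marks of the vertices and which stubs are joined, but not the types. The colours of the terminals are fixed by $z$. Put $S(z)=H(Y\mid G)$.

We can \emph{complete} $G$ to a network by deleting the terminals and joining the free stubs by a fixed rule. Let $\sigma_v$ be the central label of $Y_v$. Since colours match along edges, $Y_v=(U,\sigma)^R_v$ in the completed network, unless a terminal lies within distance $R$ of $v$.

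\begin{claim}\label{cl:cavity}
If $z=N(\pi,\mu)+O(\sqrt N)$, then $S(z)\le Nh_R+o(N)$, where $h_R=h_R(\sigma)$ is computed in the limit process.
\end{claim}

\begin{proof}
First, $S$ changes by $O(\log N)$ when one coordinate of $z$ changes by one. Indeed, raising $m_c$ inserts one new pair into a uniform bijection. Raising $n_y$ turns $2d$ terminals into a new vertex at a random position. In both cases the two models can be coupled with boundedly many changes. These take $O(\log N)$ bits to describe, so both $H(Y,G)$ and $H(G)$ change by $O(\log N)$.

Now let $N^{3/4}\le t\le N$ and $z=t(\pi,\mu)+O(\sqrt N)$. Let $v$ be a uniform vertex. Reveal its type $y$, delete it, and make its stubs terminals. What remains is a uniform configuration with parameter $z-\Delta_0$, where $\Delta_0=e_y$. Hence
$$H(Y_v\mid G,v)=\EE\big[S(z)-S(z-\Delta_0)\big].$$
Similarly, let $v'$ be the vertex joined to the $i$th out-stub of $v$. Reveal both types $y,y'$, and delete both vertices and the edge between them, of colour $c$ say. This gives
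$$H(Y_v,Y_{v'}\mid G,v)=\EE\big[S(z)-S(z-\Delta_i)\big],\qquad\Delta_i=e_y+e_{y'}+e_c.$$
If the stub is joined to a terminal or to $v$ itself, we omit $v'$ and $e_{y'}$. This has probability $O(N^{-1/4})$.

Up to total variation $O(N^{-1/4})$, the laws of the $\Delta_i$ do not depend on $z$: the types have marginals $\pi$ and the colour has law $\mu$. We replace them by these fixed laws, at a cost $O(N^{-1/4}\log N)$. Then
\begin{equation}\label{eq:direction}
\sum_{i=1}^d\EE\Delta_i-(2d-1)\EE\Delta_0=(\pi,\mu).
\end{equation}

Apply Lemma \ref{lem:upper} to the process $(\sigma_{vg})_{g\in\Gamma}$ of the completed network, conditioning on the invariant $\sigma$-field generated by $(G,v)$. With probability $1-o(1)$ there is no terminal within distance $R+1$ of $v$. Moreover, the law of $(U,\sigma)^R_v$ is $\pi+o(1)$. Therefore, uniformly in $t$ and $z$,
\begin{equation}\label{eq:cav}
\sum_{i=1}^d\EE\big[S(z)-S(z-\Delta_i)\big]-(2d-1)\EE\big[S(z)-S(z-\Delta_0)\big]\le h_R+o(1).
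\end{equation}

Let $\bar S(z)$ be the average of $S$ over $z+\mathcal Q$. Here $\mathcal Q$ is a fixed integer cube of side $\lceil\sqrt N\rceil$, shifted by a large multiple of $\sqrt N$ in the coordinates $m_c$ so that enough terminals are always available. The first differences of $\bar S$ are $O(\log N)$ and its second differences are $O(N^{-1/2}\log N)$.

Put $z_t=\lfloor t(\pi,\mu)\rfloor$. Averaging \eqref{eq:cav} and using \eqref{eq:direction}, we find that the discrete gradient satisfies
$$\langle\nabla\bar S(z_t),(\pi,\mu)\rangle\le h_R+o(1).$$
Consequently, for $0\le l\le N^{1/4}$,
$$\bar S(z_{t+l})-\bar S(z_t)\le l\,(h_R+o(1))+O(\log N).$$
Sum this in steps of length $N^{1/4}$, starting from $t=N^{3/4}$, where $\bar S=O(N^{3/4})$. We obtain $\bar S(z_N)\le Nh_R+o(N)$. Finally, $S(z)=\bar S(z_N)+O(\sqrt N\log N)$ for $z$ as in the claim.
\end{proof}

Choose $z=N(\pi,\mu)+O(\sqrt N)$ with exactly $N$ vertices. The mutual information of two adjacent types is at least the entropy of the colour between them. So Stirling's formula gives
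$$H(Y,G)=\log\Big(\frac{N!}{\prod_yn_y!}\prod_cm_c!\Big)\ge d\log N!+NF\big((U,\sigma)^R\big)-o(N).$$
By Claim \ref{cl:cavity} and Proposition \ref{prop:ineq},
$$H(G)\ge d\log N!+NH(p)-N\eps_R-o(N),\qquad\text{where }\eps_R=h_R(\sigma)-h(\sigma).$$

The variable $G$ takes at least $e^{H(G)}$ values, and completion is at most $e^{o(N)}$-to-one. Every completed network has $W\ge(w^*-o(1))N$. It also has probability $(N!)^{-d}e^{-NH(p)+o(N)}$ under $\mathbf G_N$. Hence, as $N\to\infty$ through all integers,
$$\PP\big(W(\mathbf G_N)\ge(w^*-o(1))N\big)\ge e^{-\eps_RN-o(N)}.$$
Comparing with \eqref{eq:azuma}, we get $\liminf\EE W(\mathbf G_N)/N\ge w^*-\sqrt{\eps_R/c}$. The constant $c$ does not depend on $R$, and $\eps_R\to0$.
\end{proof}

\section{Existence of the limit}\label{sec:limit}

\subsection{The block model}

Fix $D>0$. Take $M$ left and $M$ right vertices, and join each left--right pair independently with probability $D/M$. Give each edge independent uniform marks $a,b\in[0,1]^m$. A set of edges is \emph{feasible} if its marks $a$ form a chain at every left vertex and its marks $b$ form a chain at every right vertex. Let $\Lambda(M,D)$ be the largest size of a feasible set.

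\begin{lemma}\label{lem:block}
The ratio $\Lambda(M,D)/M$ converges in probability to a constant $g(D)$.
\end{lemma}

\begin{proof}
Changing one pair changes $\Lambda$ by at most $1$, so the Efron--Stein inequality gives variance $O(M)$. It remains to treat the expectation. We approximate it twice, with constants depending on $m$ and $D$.

First round the marks to cells in $[q]^m$. Let each vertex choose a chain in $[q]^m$. Count the edges whose two cells belong to the chains chosen at the respective endpoints, and let $\Lambda_q$ be the maximal count. Then $|\Lambda-\Lambda_q|$ is at most the number of edges which share a vertex, and a rounded coordinate at that vertex, with another edge. So $\EE|\Lambda-\Lambda_q|=O(M/q)$.

Next let $d>D$, and split the edges uniformly at random into $d$ layers. In each layer delete the edges that meet another edge of the layer. This removes $O(M/d^2)$ edges per layer on average. Given their sizes, the remaining layers are independent uniform matchings, up to $O(1)$ expected edges caused by repeated pairs.

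Uniform matchings of different sizes can be coupled so that one contains the other. Thus, with $O(M/d)+o(M)$ changes on average, our graph can be coupled with the following one. Take $d$ independent uniform permutations $s_i$ of $[M]$. Keep each edge from the left vertex $v$ to the right vertex $vs_i$ independently with probability $D/d$, and give it uniform cells.

In this graph $\Lambda_q$ has the form $W(\mathbf G_M)$. The mark $U_v$ records which of the $d$ edges at the left vertex $v$ are kept, together with their cells. The label $\sigma_v$ is the pair of chains chosen at the left and right copies of $v$. By Proposition \ref{prop:net}, $\EE\Lambda(M,D)/M$ is within $O(1/q+1/d)+o(1)$ of a convergent sequence. As $q$ and $d$ are arbitrary, it converges.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

\begin{proof}
Fix an integer $\ell\ge1$, and put
$$K=M\ell,\qquad D=\ell^{2m-1},\qquad\gamma_\ell=g(D)/\ell.$$

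Cut $[0,K)^2$ into $M^2$ squares of side $\ell$. Independently, each square contains exactly one point of every $P_i$ with probability $(1-o(1))D/M$. Regard such a square as an edge between its column and its row, marked by the rescaled coordinates of its points. A feasible set of these edges is a common pattern. By Lemma \ref{lem:block}, with high probability
\begin{equation}\label{eq:low}
L_K\ge(\gamma_\ell-o(1))K.
\end{equation}
In particular, $\gamma_\ell\le e$ by Lemma \ref{lem:first}.

\begin{claim}\label{cl:upper}
Let $0<\eps\le1$. If $\ell$ is large enough, then $L_K\le(\gamma_\ell+(2m+3)\eps)K$ with high probability.
\end{claim}

\begin{proof}
A \emph{skeleton} is a coordinatewise nondecreasing sequence $x_0,\dots,x_M$ in $\mathbb Z^m$ from $0$ to $(K,\dots,K)$, in which each difference $x_u-x_{u-1}$ has coordinate sum $m\ell$. There are at most $(m\ell+1)^{mM}$ skeletons. The \emph{boxes} of a skeleton are
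$$R_u=\prod_{i=1}^mR_{u,i},\qquad R_{u,i}=[x_{u-1,i},x_{u,i}).$$
By the inequality of arithmetic and geometric means, each has volume at most $\ell^m$. Call a value of the $i$th coordinate \emph{exceptional} if it lies in $[x_{u,i},x_{u,i}+1)$ for some $u\ge1$. The exceptional values have measure at most $K/\ell$.

The integer parts of the vectors of any chain in $[0,K)^m$ lie on a monotone lattice path from $0$ to $(K,\dots,K)$. Record the position of the path after every $m\ell$ steps. This gives a skeleton such that every vector of the chain lies in a box or has an exceptional coordinate.

Fix two skeletons, with boxes $R_u$ and $R'_v$. Call $(u,v)$ \emph{simple} if every $P_i$ has exactly one point in $R_{u,i}\times R'_{v,i}$. Call it \emph{crowded} if every $P_i$ has a point there but the pair is not simple. Different pairs $(u,v)$ depend on disjoint parts of the processes. A common pattern following these two skeletons has three kinds of matches.

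\emph{Matches with an exceptional coordinate.} Consider one of the $2m$ coordinates. The matches that are exceptional in it form a common pattern as in Lemma \ref{lem:first}, with $\rho=1/\ell$. If $\ell\ge e(e/\eps)^{2m-1}$, there are fewer than $\eps K$ of them, except with probability $e^{-\eps K}$.

\emph{Matches in crowded pairs.} Let $T_{uv}$ be the number of points of $P_1$ in $R_{u,1}\times R'_{v,1}$ if $(u,v)$ is crowded, and $0$ otherwise. Each rectangle has mean count $O_\ell(K^{-1/m})$, and a crowded pair needs at least $m+1$ points. Hence $\EE e^{T_{uv}}=1+O_\ell(K^{-1-1/m})$. By independence and Markov's inequality, $\sum T_{uv}\le\eps K$ except with probability $e^{-\eps K+o(K)}$.

\emph{Matches in simple pairs.} A pair is simple with probability at most $|R_u||R'_v|/K\le D/M$. Given this, the coordinates of its match, rescaled to unit cubes, are independent and uniform. So the largest possible number of these matches is stochastically dominated by $\Lambda(M,D)$. Apply \eqref{eq:tal} to $\Lambda$, with the vertex pairs as coordinates. Using Lemma \ref{lem:block} and $\gamma_\ell+2\eps<5$, we get for large $M$
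$$\PP\big(\Lambda(M,D)\ge(\gamma_\ell+2\eps)K\big)\le2e^{-\eps^2K/20}.$$

The number of pairs of skeletons is at most $\exp(2mK\log(m\ell+1)/\ell)$. For large $\ell$ this is less than $e^{\eps^2K/40}$, and a union bound proves the claim.
\end{proof}

The bounds \eqref{eq:low} and Claim \ref{cl:upper} transfer to all $K$ and to permutations of fixed length, as noted in Section \ref{sec:prelim}. They show that the normalized length converges in probability to
\begin{equation}\label{eq:formula}
c_m=\sup_{\ell\ge1}\frac{g(\ell^{2m-1})}{\ell}\le e.
\end{equation}
The isolated edges of the block model form a feasible set of linear size, so $c_m>0$. Uniform integrability gives convergence in $L^1$.
\end{proof}

\section{Common patterns of many permutations}\label{sec:many}

We use one step of the spread lemma of \cite{ALWZ,FKNP}. The short proof below is the planting argument of Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}.

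\begin{lemma}\label{lem:spread}
Let $A$ be a random $r$-element subset of a finite set $E$, with $\PP(T\subseteq A)\le\kappa^{-|T|}$ for every $T\subseteq E$. Let $V$ contain each element of $E$ independently with probability $\rho$, where $\kappa\rho\ge4^{1/\eps}$. Then, with probability at least $1-2^{1-r/2}$, some possible value of $A$ has more than $(1-\eps)r$ elements in $V$.
\end{lemma}

\begin{proof}
Let $A,A',V$ be independent, with $A'$ a copy of $A$. The law of $A\cup V$ has density $f(S)=\rho^{-r}\PP(A'\subseteq S)$ with respect to the law of $V$. Hence $f(A\cup V)>2^{-r/2}$, except with probability $2^{-r/2}$.

The contribution to $f(A\cup V)$ of the sets $A'$ with $|A\cap A'|\ge\eps r$ has expectation
$$\EE\big[\rho^{-|A\cap A'|}\,\mathbf 1_{\{|A\cap A'|\ge\eps r\}}\big]\le\sum_{j\ge\eps r}\binom rj(\kappa\rho)^{-j}\le2^{-r}.$$
So this contribution is less than $2^{-r/2}$, except with probability $2^{-r/2}$. Outside the two exceptional events, some possible value $A'\subseteq A\cup V$ has $|A\cap A'|<\eps r$. Its remaining elements lie in $V$.
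\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:e}]
We need only bound $c_m$ from below. Put
$$\eps=m^{-1/2},\qquad B=2m^2,\qquad q=\lfloor(1+\eps)Bm\rfloor.$$
Let $\Sigma$ be the set of vectors of $m$ positive integers with sum less than $m(m+1)$. Then
$$|\Sigma|=\binom{m^2+m-1}{m}\ge\frac{m^{2m}}{m!}\ge\frac{(em)^m}{e\sqrt m}.$$
A uniform element of $\Sigma$ consists of the first $m$ parts of a uniform composition of $m(m+1)$ into $m+1$ parts. So each coordinate has mean $m$ and variance $m^2(m-1)/(m+2)\le m^2$.

Consider the partial sums of $B$ independent uniform elements of $\Sigma$. They form a chain. By Chebyshev's inequality, this chain lies in $[q]^m$ with probability at least $1-m/(\eps^2B)=1/2$. Condition on this event and call the result a \emph{random chain}.

Any $j\ge1$ given cells all belong to a random chain with probability at most $(2B/|\Sigma|)^j$. Indeed, there are at most $B^j$ choices for the times at which they are visited. Before conditioning, each choice has probability at most $|\Sigma|^{-j}$.

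Give each of the $2M$ vertices of the block model an independent random chain. There are $r=BM$ pairs (vertex, cell of its chain) on each side. Join them by a uniform bijection. This defines a random $r$-element subset $A$ of $E=([M]\times[q]^m)^2$. Since $(r-j)!/r!\le(e/r)^j$, every $T\subseteq E$ satisfies
$$\PP(T\subseteq A)\le\kappa^{-|T|},\qquad\text{where }\kappa^{-1}=\Big(\frac{2B}{|\Sigma|}\Big)^2\frac e{BM}.$$

In the block model, give each vertex pair a Poisson number of edges with mean $D/M$. This changes only $O(1)$ edges in expectation as $M\to\infty$. After rounding the marks, each element of $E$ is then present independently with probability $\rho=1-\exp(-D/(Mq^{2m}))$. We have
$$\lim_{M\to\infty}\kappa\rho=\frac{D|\Sigma|^2}{4eBq^{2m}}\ge\frac D{4e^3mB}\Big(\frac e{(1+\eps)B}\Big)^{2m}.$$

Take $D=\ell^{2m-1}$, where $\ell$ is the least integer for which the right side exceeds $4^{1/\eps}$. Taking the $(2m-1)$th root shows that
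$$\ell=\frac Be\big(1+O(m^{-1/2})\big).$$
The elements of a possible value of $A$ that are present give a feasible set of edges. Lemma \ref{lem:spread} therefore yields $g(D)\ge(1-\eps)B$. By \eqref{eq:formula},
$$c_m\ge\frac{(1-\eps)B}{\ell}=e-O(m^{-1/2}).\qedhere$$
\end{proof}

\end{document}
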